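\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\findim}{findim}
\DeclareMathOperator{\Findim}{Findim}
\newcommand{\op}{^{\mathrm{op}}}

\begin{document}

\title{\Large\bf Virtually Gorenstein Artin algebras\\ can have infinite finitistic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Finitistic Dimension Conjecture is false for virtually Gorenstein algebras. Every Artin algebra is a corner of one over which, on both sides, the vanishing of $\Ext^1$ and $\Ext^2$ into the algebra forces an arbitrary module to be projective. The passage raises finitistic dimensions by at most one and never lowers them. Applied to the recent counterexample to the Nakayama Conjecture, it gives a virtually Gorenstein algebra whose finitistic dimension is infinite on both sides, although it satisfies the Strong Nakayama, Auslander--Reiten and Gorenstein Symmetry Conjectures on both sides. Injectives do not generate its derived category.
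\end{abstract}

\section{Introduction}

All algebras in this paper are nonzero Artin algebras. Modules are right modules and need not be finitely generated. Left $\Gamma$-modules are treated as modules over $\Gamma\op$. We write $\pd$ and $\id$ for projective and injective dimension, and $\mathscr{GP}$ and $\mathscr{GI}$ for the classes of Gorenstein projective and Gorenstein injective modules.

\begin{defn}[\cite{bel,br}]
An algebra $\Gamma$ is \emph{virtually Gorenstein} if, for every $\Gamma$-module $M$,
\[
\Ext^1_\Gamma(\mathscr{GP},M)=0\quad\Longleftrightarrow\quad \Ext^1_\Gamma(M,\mathscr{GI})=0 .
\]
\end{defn}

\begin{defn}
The \emph{big finitistic dimension} $\Findim\Gamma$ is the supremum of the finite projective dimensions of $\Gamma$-modules. Allowing only finitely generated modules gives the \emph{little finitistic dimension} $\findim\Gamma$.
\end{defn}

The Finitistic Dimension Conjecture predicts that $\findim\Gamma<\infty$. Among its classical consequences (see \cite{ars}) are the following assertions, in which $D$ is the standard duality and $M$ is finitely generated.
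\begin{itemize}
\item \textbf{Strong Nakayama Conjecture.} If $\Ext^i_\Gamma(M,\Gamma)=0$ for all $i\ge0$, then $M=0$.
\item \textbf{Nakayama Conjecture.} If every term of the minimal injective resolution of $\Gamma$ is projective, then $\Gamma$ is self-injective.
\item \textbf{Tachikawa's First Conjecture.} If $\Ext^i_\Gamma(D\Gamma,\Gamma)=0$ for all $i\ge1$, then $\Gamma$ is self-injective.
\item \textbf{Auslander--Reiten Conjecture.} If $\Ext^i_\Gamma(M,M\oplus\Gamma)=0$ for all $i\ge1$, then $M$ is projective.
\item \textbf{Gorenstein Symmetry Conjecture.} If $\id_\Gamma\Gamma<\infty$, then $\id_{\Gamma\op}\Gamma<\infty$.
\end{itemize}

A 2026 preprint of OpenAI \cite{oai} disproves the Nakayama Conjecture, and hence the Finitistic Dimension Conjecture. Virtually Gorenstein algebras behave much better than general ones. Beligiannis \cite[Theorem 11.4]{bel} proved Gorenstein symmetry for them. Li \cite{li}, improving on Chen and Xi \cite{cx}, proved the Strong Nakayama Conjecture and Tachikawa's First Conjecture for them, and also the Auslander--Reiten Conjecture when the algebra has finite CM-type. In particular, a counterexample to the Nakayama Conjecture is never virtually Gorenstein. These results leave the following question.

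\begin{que}\label{que}
Does every virtually Gorenstein algebra have finite finitistic dimension? Is this true at least when all Gorenstein projective modules are projective?
\end{que}

Rings with the last property are the strongly $G$-regular rings of \cite{kmot}. We answer both parts in the negative, using a still stronger condition.

\begin{defn}
An algebra $\Gamma$ has \emph{property {\rm(T)}} if, for every $\Gamma$-module $M$ and every $n\ge0$,
\[
\Ext^{n+1}_\Gamma(M,\Gamma)=0=\Ext^{n+2}_\Gamma(M,\Gamma)\quad\Longrightarrow\quad\pd_\Gamma M\le n .
\]
\end{defn}

Our first result is a reduction (see Theorem \ref{thm:red}).

\begin{thm}\label{thm:A}
Every algebra $A$ has the form $e\Lambda e$, with $e$ idempotent, for a virtually Gorenstein algebra $\Lambda$ such that $\Lambda$ and $\Lambda\op$ have property {\rm(T)} and
\[
\findim\Lambda=\findim A+1,\qquad
\findim A\op\le\findim\Lambda\op\le\findim A\op+1 .
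\]
The same relations hold for $\Findim$.
\end{thm}

Together with \cite{oai} it settles Question \ref{que} (see Theorem \ref{thm:main}).

\begin{thm}\label{thm:B}
There is a finite-dimensional virtually Gorenstein algebra $\Lambda$ with $\findim\Lambda=\findim\Lambda\op=\infty$. On both sides, its Gorenstein projective modules are projective and the five conjectures listed above hold.
\end{thm}

Thus, for an individual algebra, those five statements on both sides do not imply finiteness of the finitistic dimension on either side.

The argument is elementary, and it does not give an independent counterexample to the Finitistic Dimension Conjecture. It moves an existing counterexample into the virtually Gorenstein class, so Theorem \ref{thm:B} depends on \cite{oai}. Theorem \ref{thm:A} does not.

The closest earlier construction is that of Cummings \cite{cum}, who enlarged an algebra to a triangular one of finitistic dimension zero on one side, without lowering the finitistic dimension on the other. Estimates for homological dimensions over triangular matrix rings go back to \cite{fgr}. We arrange that every simple module is built from projective and injective modules. The link between such generation and Gorenstein homological algebra appears in \cite{bk,kmot}, and Li \cite{li} uses it to pass from vanishing of $\Ext$ to bounds on homological dimensions. Our proof is a short explicit instance of that technique.

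We use the following standard facts. Every module over an Artin algebra has a minimal projective resolution. A Gorenstein projective module $M$ satisfies $\Ext^i_\Gamma(M,\Gamma)=0$ for $i\ge1$, and a Gorenstein injective module $M$ satisfies $\Ext^i_\Gamma(D\Gamma,M)=0$ for $i\ge1$. The functor $D=\Hom_R(-,E)$ is applied to arbitrary modules, where $R$ is the artinian base ring and $E$ is its minimal injective cogenerator.

\section{A test for projectivity in two degrees}

\begin{lem}\label{lem:test}
Let $M$ be a module over an algebra $\Gamma$, and let $n\ge0$.
\begin{enumerate}
\item[$(1)$] $\pd_\Gamma M\le n$ if and only if $\Ext^{n+1}_\Gamma(M,\Gamma/\rad\Gamma)=0$.
\item[$(2)$] If $\pd_\Gamma M\le n+1$ and $\Ext^{n+1}_\Gamma(M,\Gamma)=0$, then $\pd_\Gamma M\le n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $P_\bullet$ be a minimal projective resolution of $M$. The complex $\Hom_\Gamma(P_\bullet,\Gamma/\rad\Gamma)$ has zero differential. Its term in degree $n+1$ vanishes exactly when $P_{n+1}=0$.

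(2) The functor $\Ext^{n+1}_\Gamma(M,-)$ is right exact and vanishes on $\Gamma$. It therefore vanishes on $\Gamma/\rad\Gamma$, and (1) applies.
\end{proof}

\begin{nota}\label{nota}
Let $A$ be an algebra with radical $J$, and put $B=A/J$. Regard $B$ as an $A$-$B$-bimodule and set
\[
\Lambda=\begin{pmatrix}A&B\\0&B\end{pmatrix},\qquad
e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad f=1-e .
\]
Then $\Lambda$ is an Artin algebra, $\Lambda e=e\Lambda e=A$, and $f\Lambda=f\Lambda f=B$. Its radical is $J\oplus e\Lambda f$. We regard $A$-modules as $\Lambda$-modules through the isomorphism $\Lambda/\Lambda f\Lambda\cong A$. In this way the right and left $A$-modules $B$ become $\Lambda$-modules, which we call $S$ and $S'$ respectively.
\end{nota}

\begin{lem}\label{lem:seq}
There are exact sequences
\begin{align}
0\longrightarrow f\Lambda\longrightarrow I\longrightarrow S\longrightarrow0&\qquad\text{of right $\Lambda$-modules},\label{eq:r}\\
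0\longrightarrow S'\longrightarrow\Lambda f\longrightarrow I'\longrightarrow0&\qquad\text{of left $\Lambda$-modules},\label{eq:l}
\end{align}
in which $I$ and $I'$ are injective. Moreover, $\Lambda/\rad\Lambda$ is isomorphic to $S\oplus f\Lambda$ as a right module and to $S'\oplus I'$ as a left module.
\end{lem}

\begin{proof}
Put $I=\Hom_B(\Lambda f,B)$, using the right $B$-module structures. Then $\Hom_\Lambda(M,I)\cong\Hom_B(Mf,B)$. This is exact in $M$ because $B$ is semisimple, so $I$ is injective. Explicitly, $I$ consists of the rows $(u,v)\in B\oplus B$, with action
\[
(u,v)\begin{pmatrix}a&b\\0&c\end{pmatrix}=(u\bar a,\ ub+vc),
\]
where $\bar a$ is the class of $a$ in $B$. The rows with $u=0$ form a submodule isomorphic to $f\Lambda$, and the quotient is $S$. This gives \eqref{eq:r}.

The submodule $e\Lambda f$ of $\Lambda f$ is isomorphic to $S'$. The quotient $I'$ is $B$, on which $\Lambda$ acts through its lower right entry. Thus $I'\cong\Hom_{B\op}(f\Lambda,B)$, and
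\[
\Hom_{\Lambda\op}(N,I')\cong\Hom_{B\op}(fN,B)
\]
is exact in $N$. Hence $I'$ is injective, and we obtain \eqref{eq:l}. The last assertion follows from $\Lambda/\rad\Lambda\cong B\times B$.
\end{proof}

\begin{prop}\label{prop:T}
Both $\Lambda$ and $\Lambda\op$ have property {\rm(T)}.
\end{prop}

\begin{proof}
Since $I$ is injective, \eqref{eq:r} gives, for every right module $M$,
\begin{equation}\label{eq:shift}
\Ext^i_\Lambda(M,S)\cong\Ext^{i+1}_\Lambda(M,f\Lambda)\qquad(i\ge1).
\end{equation}
Suppose that $\Ext^i_\Lambda(M,\Lambda)=0$ for $i=n+1,n+2$. Then $\Ext^{n+1}_\Lambda(M,f\Lambda)=0$, and $\Ext^{n+1}_\Lambda(M,S)=0$ by \eqref{eq:shift}. Lemmas \ref{lem:seq} and \ref{lem:test}(1) give $\pd_\Lambda M\le n$.

Now let $N$ be a left module with $\Ext^i_{\Lambda\op}(N,\Lambda)=0$ for $i=n+1,n+2$. From \eqref{eq:l} we get the exact sequence
\[
0=\Ext^{n+1}_{\Lambda\op}(N,I')\longrightarrow\Ext^{n+2}_{\Lambda\op}(N,S')\longrightarrow\Ext^{n+2}_{\Lambda\op}(N,\Lambda f)=0 .
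\]
So $\Ext^{n+2}_{\Lambda\op}(N,S'\oplus I')=0$, and $\pd_{\Lambda\op}N\le n+1$ by Lemma \ref{lem:test}(1). Lemma \ref{lem:test}(2) lowers this bound to $n$.
\end{proof}

\begin{prop}\label{prop:cons}
Suppose that $\Gamma$ and $\Gamma\op$ have property {\rm(T)}. Then the following hold over $\Gamma$ and over $\Gamma\op$.
\begin{enumerate}
\item[$(1)$] If $\Ext^{n+1}(D\Gamma,M)=0=\Ext^{n+2}(D\Gamma,M)$ for some $n\ge0$, then $\id M\le n$.
\item[$(2)$] Gorenstein projective modules are projective, and Gorenstein injective modules are injective. In particular, the algebra is virtually Gorenstein.
\item[$(3)$] The five conjectures of Section 1 hold, even when $M$ is not finitely generated.
\end{enumerate}
\end{prop}

\begin{proof}
The hypothesis is symmetric, so it suffices to work over $\Gamma$.

(1) For a finitely generated module $X$ there are isomorphisms
\[
D\Ext^i_\Gamma(X,M)\cong\Tor_i^\Gamma(X,DM),\qquad
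D\Tor_i^\Gamma(X,DM)\cong\Ext^i_{\Gamma\op}(DM,DX).
\]
Taking $X=D\Gamma$ shows that $\Ext^i_{\Gamma\op}(DM,\Gamma)=0$ for $i=n+1,n+2$. Hence $\pd_{\Gamma\op}DM\le n$. The first isomorphism now gives $\Ext^{n+1}_\Gamma(X,M)=0$ for every finitely generated $X$. By Baer's criterion, $\id_\Gamma M\le n$.

(2) Apply (T) and (1) with $n=0$. Both conditions in the definition of a virtually Gorenstein algebra then hold for every module.

(3) By (T), a module $M$ with $\Ext^i_\Gamma(M,\Gamma)=0$ for all $i\ge1$ is projective. This gives the Auslander--Reiten Conjecture and, for $M=D\Gamma$, Tachikawa's First Conjecture. If also $\Hom_\Gamma(M,\Gamma)=0$, then $M=0$, which is the Strong Nakayama Conjecture.

It follows that every simple module $X$ has $\Ext^i_\Gamma(X,\Gamma)\ne0$ for some $i$. Thus every indecomposable injective module is a summand of a term of the minimal injective resolution of $\Gamma$. If these terms are all projective, then $\Gamma$ is self-injective.

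Finally, if $\id_\Gamma\Gamma\le n$, then (T) shows that $\Gamma$ has global dimension at most $n$. Hence $\id_{\Gamma\op}\Gamma\le n$.
\end{proof}

\begin{rem}
Unless $\Gamma$ is hereditary, the two degrees in (T) cannot be replaced by one. Indeed, choose a nonprojective left ideal $X$, and let $M$ be its Auslander transpose. Then $M$ is not projective, whereas $\Ext^1_\Gamma(M,\Gamma)\cong\ker(X\to X^{**})=0$ by \cite{ab}.
\end{rem}

\section{Virtually Gorenstein Artin algebras can have infinite finitistic dimension}

We keep Notation \ref{nota} and compare projective dimensions over $A$ and over $\Lambda$.

\begin{lem}\label{lem:right}
Let $M$ be a right $\Lambda$-module. If $Me$ is projective over $A$, then $\pd_\Lambda M\le1$. Otherwise $\pd_\Lambda M=\pd_A Me+1$.
\end{lem}

\begin{proof}
The functor $M\mapsto Me$ is exact, and it preserves projectives because $\Lambda e=A$. As $Sf=0$ and $f\Lambda e=0$, restriction gives a natural isomorphism $\Hom_\Lambda(M,S)\cong\Hom_A(Me,B)$. Consequently
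\[
\Ext^i_\Lambda(M,S)\cong\Ext^i_A(Me,B)\qquad(i\ge0).
\]
Combining this with \eqref{eq:shift} and Lemma \ref{lem:seq}, we obtain
\[
\Ext^i_\Lambda(M,\Lambda/\rad\Lambda)\cong\Ext^i_A(Me,B)\oplus\Ext^{i-1}_A(Me,B)\qquad(i\ge2).
\]
By Lemma \ref{lem:test}(1) over $A$, the right-hand side vanishes exactly when $\pd_AMe\le i-2$. By the same lemma over $\Lambda$, the left-hand side vanishes exactly when $\pd_\Lambda M\le i-1$. Both assertions follow.
\end{proof}

\begin{lem}\label{lem:left}
A left $A$-module has the same projective dimension over $A\op$ and over $\Lambda\op$. The first syzygy in a minimal projective resolution of a left $\Lambda$-module is a left $A$-module.
\end{lem}

\begin{proof}
As a left $\Lambda$-module, $A$ is isomorphic to the projective module $\Lambda e$, and its radical is $J$. So a minimal projective resolution over $A\op$ is also one over $\Lambda\op$.

A minimal syzygy lies in $(\rad\Lambda)P$ for a projective left module $P$. Since $f\cdot\rad\Lambda=0$, it is annihilated by $f$, and hence by $\Lambda f\Lambda$.
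\end{proof}

We can now prove Theorem \ref{thm:A}.

\begin{thm}\label{thm:red}
The algebra $\Lambda$ is virtually Gorenstein, both $\Lambda$ and $\Lambda\op$ have property {\rm(T)}, and
\[
\findim\Lambda=\findim A+1,\qquad
\findim A\op\le\findim\Lambda\op\le\findim A\op+1 .
\]
The same relations hold for $\Findim$.
\end{thm}

\begin{proof}
The first two assertions are Propositions \ref{prop:T} and \ref{prop:cons}(2).

Lemma \ref{lem:right} gives $\findim\Lambda\le\findim A+1$. For the reverse inequality, let $X$ be a finitely generated $A$-module with $1\le\pd_AX<\infty$. Viewed over $\Lambda$, it satisfies $Xe=X$, so $\pd_\Lambda X=\pd_AX+1$. This settles the case $\findim A\ge1$.

To cover the case $\findim A=0$, consider the projective cover $e\Lambda\to A$. Its kernel $e\Lambda f\cong f\Lambda$ is nonzero and projective, so $\pd_\Lambda A=1$.

The inequalities for the opposite algebras follow from Lemma \ref{lem:left}. Both lemmas apply to arbitrary modules, so the same proof works for $\Findim$.
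\end{proof}

The input we need is the following recent result.

\begin{thm}[\cite{oai}]\label{thm:oai}
Over the field $k=\mathbb F_2(q,H_1,H_2)$ of rational functions in three variables, there is a finite-dimensional algebra $A$ that is not self-injective, although every term of the minimal injective resolution of $A$ is projective.
\end{thm}

The next lemma is well known. We include a proof because we need it on both sides.

\begin{lem}\label{lem:nak}
Any algebra $A$ as in Theorem {\rm\ref{thm:oai}} has $\findim A=\findim A\op=\infty$.
\end{lem}

\begin{proof}
Dominant dimension is left-right symmetric \cite{mue}, as is self-injectivity. So the hypothesis also holds for $A\op$, and it suffices to treat $A$.

Let $C_n$ be the $n$-th cosyzygy of $A$. It is finitely generated, and there is an exact sequence
\[
0\longrightarrow A\longrightarrow E_0\longrightarrow\cdots\longrightarrow E_{n-1}\longrightarrow C_n\longrightarrow0
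\]
with each $E_i$ projective. Hence $\pd_AC_n\le n$, and dimension shifting gives
\[
\Ext^n_A(C_n,A)\cong\Ext^1_A(C_1,A)\qquad(n\ge1).
\]
The last group is nonzero, since the embedding $A\to E_0$ does not split. Therefore $\pd_AC_n=n$ for every $n\ge1$.
\end{proof}

\begin{thm}\label{thm:main}
Let $A$ be as in Theorem {\rm\ref{thm:oai}}, and let $\Lambda$ be the associated algebra of Notation {\rm\ref{nota}}. Then $\Lambda$ is a finite-dimensional virtually Gorenstein $k$-algebra with
\[
\findim\Lambda=\findim\Lambda\op=\infty .
\]
Over both $\Lambda$ and $\Lambda\op$, all Gorenstein projective modules are projective and the five conjectures of Section {\rm1} hold.
\end{thm}

\begin{proof}
Combine Lemma \ref{lem:nak}, Theorem \ref{thm:red} and Proposition \ref{prop:cons}.
\end{proof}

One says that \emph{injectives generate} for $\Gamma$ if the smallest localizing subcategory of the unbounded derived category containing the injective modules is the whole category. Rickard \cite[Theorem 4.3]{ric} proved that this condition forces a finite-dimensional algebra to have finite big finitistic dimension.

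\begin{cor}
There is a finite-dimensional algebra $\Lambda$ such that $\Lambda\oplus D\Lambda$ generates the bounded derived category of finitely generated modules as a thick subcategory, while injectives generate neither for $\Lambda$ nor for $\Lambda\op$. It can be chosen virtually Gorenstein.
\end{cor}

\begin{proof}
Take $\Lambda$ from Theorem \ref{thm:main}. By Lemma \ref{lem:seq}, the thick subcategory generated by $\Lambda\oplus D\Lambda$ contains $\Lambda/\rad\Lambda$. It therefore contains every bounded complex of finitely generated modules. The failure of injective generation follows from Theorem \ref{thm:main} and Rickard's theorem.
\end{proof}

A virtually Gorenstein algebra of infinite dominant dimension is self-injective \cite{li}, and so has finitistic dimension zero. Our construction gives no control over large finite dominant dimensions, so we end with a question that it does not answer.

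\begin{que}
Is there, for every $n$, a virtually Gorenstein algebra of dominant dimension at least $n$ whose finitistic dimension is infinite?
\end{que}

\end{document}
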